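# Classification of dynamical R-matrices of $\mathfrak{gl}_n$ type with spectral parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invertible zero-weight solutions of the quantum dynamical Yang–Baxter equation on $\mathbb C^n\otimes\mathbb C^n$ with an additive spectral parameter. We assume no Hecke condition, unitarity, residue condition or quasiclassical limit. Up to gauge transformations, every solution is assembled from two kinds of blocks. The first kind is the elliptic face model with signs and multiplicities, together with four degenerations. The second consists of triangular blocks of exponential functions, whose exponents satisfy explicit linear equations. The Avan–Billaud–Rollet classification is the special case of solutions independent of the spectral parameter.

## 1. Introduction

Let $V=\mathbb C^n$, where the basis vector $e_i$ has weight $e_i$. A *dynamical R-matrix of $\mathfrak{gl}_n$ type* is a meromorphic zero-weight function $R:\mathbb C\times\mathbb C^n\to\operatorname{End}(V\otimes V)$, with $\det R\not\equiv0$, such that

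$$
R_{12}(u,\lambda+h^{(3)})R_{13}(u+v,\lambda)R_{23}(v,\lambda+h^{(1)})
=R_{23}(v,\lambda)R_{13}(u+v,\lambda+h^{(2)})R_{12}(u,\lambda).\tag{1.1}
$$

Here $h^{(a)}$ is the weight of the $a$-th factor. Any nonzero step in the shifts reduces to step $1$ by rescaling $\lambda$.

**Previous results.**

- For $R$ independent of $u$, Etingof and Varchenko [EV] classified the solutions of Hecke type. Avan, Billaud and Rollet [ABR] removed the Hecke condition and left the case with spectral parameter open. Martin and Rowell [MR] classified the solutions independent of both $u$ and $\lambda$.
- With spectral parameter, the strongest classification I know of is [EV, Theorem 2.5]. It treats unitary solutions that are formal power series in the step and quantize the elliptic classical $r$-matrix. The authors remark that they could not classify solutions with a numerical step, because they lacked an analogue of the classical residue condition. Etingof's survey [E] records that the result is known "only under rather serious restrictions".
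- Many solutions are known. They include the elliptic face model [JMO, F], its $\mathfrak{sl}(m|n)$ version [O], vertex models with multiplicities [Ma, KY], and Baxterizations of dynamical Hecke operators [R].

**What is new.** Theorem 2.1 gives a necessary and sufficient normal form for all solutions of (1.1), for every $n$. The new content is the completeness of the list. In particular, the elliptic curve is forced by the equation at a numerical step (Corollary 2.2). No residue or unitarity condition has to be imposed: both hold for every indecomposable solution whose dependence on $u$ cannot be removed (Corollary 2.3).

Two points delimit the result. First, (1.1) only relates values of $\lambda$ in one coset of $\mathbb Z^n$, and we classify coset by coset. This makes precise the convention of [ABR] that periodic functions of $\lambda$ count as constants. We do not claim that the normalizing gauge transformations depend meromorphically on the coset. Second, the parameters of a triangular block range over an explicit union of linear spaces, whose components we do not enumerate. These constraints are empty when the zero pattern of the diagonal of $R$ is symmetric, as it is for all solutions in [ABR] and for all solutions with nonzero diagonal.

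## 2. The theorem

### 2.1 The equations

Write
$$R(e_i\otimes e_j)=b_{ij}\,e_i\otimes e_j+c_{ij}\,e_j\otimes e_i,\qquad b_{ii}=0 .$$
A superscript index denotes a shift: $f^k(\lambda)=f(\lambda+e_k)$. We put $\Delta_kf=f^k-f$. Throughout, $w=u+v$ and
$$D(f,g)=f(u)f(v)g(w)-g(u)g(v)f(w).$$

Let $\Pi$ be the flip and $W=\Pi R$. Then (1.1) is equivalent to
$$W_1(u)W_2(w)W_1(v)=W_2(v)W_1(w)W_2(u),$$
where $W_1$ acts on the first two factors at $\lambda$, and $W_2$ acts on the last two at $\lambda+h^{(1)}$. Apply both sides to $e_i\otimes e_j\otimes e_k$. The coefficients of the words $kji,\ kij,\ jki,\ jik,\ ikj,\ ijk$ give

$$b_{ij}(v)\,b^j_{ik}(w)\,b_{jk}(u)=b^i_{jk}(u)\,b_{ik}(w)\,b^k_{ij}(v),\tag{E1}$$
$$c_{ij}(v)\,b^i_{jk}(w)\,b_{ik}(u)=b^i_{jk}(u)\,b_{ik}(w)\,c^k_{ij}(v),\tag{E2}$$
$$b_{ij}(v)\,b^j_{ik}(w)\,c_{jk}(u)=c^i_{jk}(u)\,b_{ij}(w)\,b^j_{ik}(v),\tag{E3}$$
$$b_{ij}(w)\,c^i_{jk}(u)\,c^j_{ik}(v)=b_{ij}(v)\,c_{ji}(u)\,c^j_{ik}(w)+b_{ij}(u)\,c_{ij}(v)\,c^i_{jk}(w),\tag{E4}$$
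$$b^i_{jk}(w)\,c_{ik}(u)\,c_{ij}(v)=b^i_{jk}(v)\,c^i_{jk}(u)\,c_{ij}(w)+b^i_{jk}(u)\,c^i_{kj}(v)\,c_{ik}(w),\tag{E5}$$
$$D(c_{ij},c^i_{jk})=b^i_{jk}(u)\,b^i_{kj}(v)\,c_{ik}(w)-b_{ij}(v)\,b_{ji}(u)\,c^j_{ik}(w).\tag{E6}$$

These equations are imposed for all $i,j,k$, distinct or not. When words coincide, all but one of their equations read $0=0$, because $b_{ii}=0$. So the system is equivalent to (1.1).

Let $\mathcal M$ be the field of meromorphic functions on $\mathbb C$. A **solution** is a family of functions $b_{ij},c_{ij}:\mathbb Z^n\to\mathcal M$, called weights, which satisfies (E1)–(E6) and the following two conditions.

- **(I)** At each $\lambda$ we have $c_{ii}\ne0$, and $c_{ij}c_{ji}\ne b_{ij}b_{ji}$ for $i\neq j$.
- **(U)** Each weight is the zero element of $\mathcal M$ either at every $\lambda$ or at none.

A dynamical R-matrix restricts to a solution on $\lambda_0+\mathbb Z^n$ for every $\lambda_0$ outside a countable union of hypersurfaces. To see this, write the nonzero entries and the determinant as ratios of entire functions. Choose a nonzero Taylor coefficient in $u$ of each numerator and denominator, and avoid the integer translates of their zero sets. Conversely, a meromorphic $R$ whose generic restrictions are solutions satisfies (1.1).

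### 2.2 Gauge transformations

Given a solution, let $G$ be the group with generators $g_1,\dots,g_n$ and relations $g_ig_j=g_jg_i$ whenever $b_{ij}\ne0$. Pull the weights back along $G\to\mathbb Z^n$, $g_i\mapsto e_i$, and put $f^i(g)=f(gg_i)$. The system (E1)–(E6) then makes sense on $G$. We use two transformations.

**Twist.** Multiply each nonzero $b_{ij}$ by a function $\beta_{ij}:G\to\mathbb C^*$, where
$$\beta_{ij}\beta_{ji}=1\ \text{ if } b_{ij}b_{ji}\ne0,\qquad
\beta_{ij}\beta^j_{ik}\beta_{jk}=\beta^i_{jk}\beta_{ik}\beta^k_{ij}\ \text{ if } b_{ij}b_{ik}b_{jk}\ne0 .$$

**Exponential gauge.** For $\psi:G\to\mathbb C$, put $\theta_i=\Delta_i\psi$ and replace
$$c_{ij}\mapsto e^{(\theta^i_j-\theta_i)u}c_{ij},\qquad b_{ij}\mapsto e^{(\Delta_i\Delta_j\psi)u}\,b_{ij}.$$

Twists visibly preserve the equations. For the exponential gauge, view a word as a path in $G$ and attach a number $z$ to each of its steps. Let $W(z-z')$ exchange the numbers $z,z'$ of the two steps on which it acts. Each multiplier above is then the ratio of the new and old values of $\exp\sum z\,\theta(\text{step})$. Hence all terms of one equation acquire the same factor.

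Two solutions are **gauge equivalent** if their pullbacks to $G$ are related by these transformations. If $b_{ij}\ne0$ for all $i\ne j$, then $G=\mathbb Z^n$, and both transformations are among those of [EV].

### 2.3 Standard blocks

Let $\sigma$ be one of the following functions, and let $L$ be its set of zeros:

- the Weierstrass function of a lattice $L$;
- $\sigma_\delta(u)=\sinh(\delta u)/\delta$ with $\delta\ne0$;
- $\sigma_0(u)=u$, in which case we put $\delta=0$.

The last two are called *degenerate*. Put $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$, and
$$\phi_x(u)=\frac{\sigma(u+x)}{\sigma(u)\sigma(x)}\qquad(x\in\mathbb C\setminus L).$$
For degenerate $\sigma$ we have $\wp=\sigma^{-2}$ and $\phi_x(u)=\zeta(u)+\zeta(x)$. In that case we also allow the symbols $x=\pm\infty$, with
$$\zeta(\pm\infty)=\pm\delta,\qquad\wp(\pm\infty)=0,\qquad\phi_{\pm\infty}(u)=e^{\pm\delta u}/\sigma(u).$$

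There are five kernels $K_x(u)$.

| type | $K_x(u)$ | number of clusters |
|---|---|---|
| elliptic | $\sigma(u+x)/(\sigma(u)\sigma(x))$ | one |
| trigonometric | $\delta\coth\delta u+\delta\coth\delta x$ | any |
| rational | $1/u+1/x$ | any |
| constant trigonometric | $\delta+\delta\coth\delta x$ | any |
| constant rational | $1/x$ | one |

The first three equal $\phi_x(u)$. The last two equal $\delta+\zeta(x)$ for degenerate $\sigma$.

A **standard block** on an index set $P$ is specified by a kernel and the following data:

- a partition of $P$ into at least two *classes* $I$;
- a partition of the set of classes into linearly ordered *clusters*, as allowed by the table;
- a number $\gamma\notin L$, signs $\epsilon_I=\pm1$, and numbers $\mu_I$, with $\mu_I-\mu_J\notin L+\mathbb Z\gamma$ for distinct classes in one cluster.

Put $\lambda_I=\sum_{i\in I}\lambda_i$ and $x_I=\mu_I-\epsilon_I\gamma\lambda_I$. For $I\ne J$ let $x_{IJ}=x_I-x_J$ if $I$ and $J$ lie in one cluster. Otherwise let $x_{IJ}$ be $+\infty$ or $-\infty$, according as the cluster of $I$ precedes or follows that of $J$. The weights are

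$$
\begin{aligned}
c_{ij}&=K_{\epsilon_I\gamma}(u),& b_{ij}&=0 &&(i,j\in I),\\
c_{ij}&=K_{x_{IJ}}(u),& b_{ij}&=\phi_{x_{IJ}}(\gamma) &&(i\in I,\ j\in J,\ I\ne J).
\end{aligned}\tag{2.1}
$$

### 2.4 Triangular blocks

Take an oriented graph on $P$ with no loops and no pair of opposite arrows. Take functions $h_{ij}:\mathbb Z^P\to\mathbb C$ for all $i,j\in P$, and $\delta_{ij}:\mathbb Z^P\to\mathbb C$ for all arrows $i\to j$. Put $m_{ij}=(h_{ij}+h_{ji})/2$ and
$$c_{ij}=e^{h_{ij}u},\qquad b_{ij}=\begin{cases}e^{m_{ij}u}\,\sigma_{\delta_{ij}}(u)&\text{if } i\to j,\\0&\text{otherwise.}\end{cases}\tag{2.2}$$
This is a **triangular block** if the following conditions hold for all $i,j,k\in P$, distinct or not. The signs may be chosen independently in each equation and at each $\lambda$.

- **(T1)** If $i\to j$, $i\to k$ and $j\to k$, then $\delta^k_{ij}=\pm\delta_{ij}$, $\delta^j_{ik}=\pm\delta_{ik}$, $\delta^i_{jk}=\pm\delta_{jk}$, and $\Delta_km_{ij}=\Delta_jm_{ik}=\Delta_im_{jk}$.
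- **(T2)** If $i\to k$ and $j\to k$, then $\delta^i_{jk}=\pm\delta_{ik}$ and $\Delta_kh_{ij}=m^i_{jk}-m_{ik}$.
- **(T3)** If $i\to j$ and $i\to k$, then $\delta^j_{ik}=\pm\delta_{ij}$ and $\Delta_ih_{jk}=m^j_{ik}-m_{ij}$.
- **(T4)** If $i\to j$, then $h_{ij}-m_{ij}+h^i_{jk}-h^j_{ik}=\pm\delta_{ij}$.
- **(T5)** If $j\to k$, then $h^i_{jk}-m^i_{jk}+h_{ij}-h_{ik}=\pm\delta^i_{jk}$.

For fixed signs these are homogeneous linear equations with rational coefficients. If there are no arrows, the $h_{ij}$ are arbitrary. Every oriented graph occurs, since we may take all $h_{ij}$ and $\delta_{ij}$ to be zero.

### 2.5 Statement

A **normal form** is built as follows. Partition $\{1,\dots,n\}$ into sets $P$, each carrying a standard or triangular block that depends only on $(\lambda_i)_{i\in P}$. Choose a nonzero $f_{PP'}\in\mathcal M$ for every ordered pair $(P,P')$. Multiply the weights of the block $P$ by $f_{PP}$. For $i\in P$ and $j\in P'\ne P$, put $c_{ij}=0$ and $b_{ij}=f_{PP'}$.

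**Theorem 2.1.** *Every normal form is a solution, and every solution is gauge equivalent to a normal form.*

Call a solution *indecomposable* if the indices cannot be split into two nonempty sets with $c_{ij}=c_{ji}=0$ between them.

**Corollary 2.2.** *Let $n\ge2$, and let $R$ be an indecomposable solution with $b_{ij}\neq0$ for all $i\ne j$. Up to a scalar function of $u$ and gauge transformations on $\mathbb Z^n$, either $R$ is independent of $u$, or*
$$c_{ii}=\phi_{\epsilon_i\gamma}(u),\qquad c_{ij}=\phi_{x_{ij}}(u),\qquad b_{ij}=\phi_{x_{ij}}(\gamma)\qquad(i\ne j),$$
*with $x_{ij}$ as in §2.3 for one-element classes.*

For elliptic $\sigma$ and equal signs, this is Felder's solution. Unequal signs give its super analogue.

**Corollary 2.3.** *Let $R$ be any indecomposable solution. After multiplication by a scalar function of $u$, either $R$ is gauge equivalent to a solution independent of $u$, or $R(0,\lambda)=\Pi$ and $R_{21}(-u,\lambda)R_{12}(u,\lambda)$ is a scalar function of $u$.*

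The parameters of the first three types are essential. The ratio
$$\frac{c_{ij}c_{ji}}{b_{ij}b_{ji}}=\frac{\wp(u)-\wp(x_{IJ})}{\wp(\gamma)-\wp(x_{IJ})}$$
is unchanged by gauge transformations and scalar factors. It determines $\sigma$, $\wp(\gamma)$ and $\wp(x_{IJ})$.

## 3. Normal forms are solutions

For nonzero $f,g\in\mathcal M$, write $f\approx g$ if $f/g=e^{su}$, and $f\simeq g$ if $f/g=\beta e^{su}$, for constants $s,\beta$. For weights, these relations are meant at each $\lambda$.

**Lemma 3.1.** *Let $f,g,F\in\mathcal M$ be nonzero.*

1. *If $F(w)=f(u)g(v)$, then $f,g,F$ are constant multiples of one exponential $e^{su}$.*
2. *$D(f,g)=0$ if and only if $f\approx g$. Also $D(e^{su}f,g)=e^{sw}D(f,g)$.*
3. *$f(w)=e^{\eta v}f(u)+e^{-\eta u}f(v)$ if and only if $f$ is a constant multiple of $\sigma_\eta$.*
4. *$\sigma_\eta\simeq\sigma_{\eta'}$ if and only if $\eta=\pm\eta'$.*

*Proof.* In (1), logarithmic differentiation gives $(f'/f)(u)=(F'/F)(w)=(g'/g)(v)$. For (2), apply (1) to $f/g$; the last formula is immediate. In (3), exchanging $u$ and $v$ gives $f(u)\sinh\eta v=f(v)\sinh\eta u$. This settles the case $\eta\neq0$, and for $\eta=0$ the function $f$ is additive. The converse is a direct check. In (4), the ratio is even and equals $1$ at $0$, so it is $1$. ∎

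**Lemma 3.2.** *Suppose that (U) holds, and that for all $i,j$ in a set $P$ we have $b_{ij}b_{ji}=0$ and $c_{ij}=a\,e^{h_{ij}u}$, with one nonzero $a\in\mathcal M$. Write $i\to j$ if $b_{ij}\ne0$. Then (E1)–(E6) hold for indices in $P$ if and only if*
$$b_{ij}=a\,\beta_{ij}\,e^{m_{ij}u}\sigma_{\delta_{ij}}(u)\qquad(i\to j),$$
*where (T1)–(T5) hold and $\beta$ satisfies the twist conditions.*

*Proof.* Both sides of (E6) vanish. For $i\to j$, equation (E4) is the equation of Lemma 3.1(3) for $f=e^{-m_{ij}u}b_{ij}/a$, with $\eta$ the left side of (T4). So (E4) is equivalent to the stated form of $b_{ij}$ together with (T4). In the same way (E5) becomes (T5).

Equations (E2), (E3) and (E1) have the form of Lemma 3.1(1), with $F=b^i_{jk}/b_{ik}$, $F=b^j_{ik}/b_{ij}$ and $F=b^j_{ik}/b_{ik}$ respectively. By Lemma 3.1(4), the first two are equivalent to (T2) and (T3). The third is equivalent to (T1) together with the condition on $\beta$. ∎

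So triangular blocks are solutions. For standard blocks we use the classical identities

$$\phi_x(u)\phi_y(v)=\phi_{x-y}(u)\phi_y(w)+\phi_{y-x}(v)\phi_x(w),\tag{3.1}$$
$$D(\phi_x,\phi_y)=(\wp(x)-\wp(y))\,\phi_{x+y}(w),\tag{3.2}$$
$$\phi_x(-u)=-\phi_{-x}(u),\qquad \phi_x(u)\phi_{-x}(u)=\wp(u)-\wp(x).\tag{3.3}$$

Identities (3.1) and (3.3) are the addition theorems for $\sigma$ [WW, Ch. XX]. For (3.2), the left side at fixed $w$ is an elliptic function of $u$ without poles, and one evaluates it at $u=-y$. The degenerate cases follow from the addition formula for $\coth$.

Consider first the kernel $\phi$ with one cluster. Let $i,j,k$ have classes $I,J,J'$, not necessarily distinct. Put
$$\xi_1=x_I(\lambda),\quad\xi_2=x_J(\lambda+e_i),\quad\xi_3=x_{J'}(\lambda+e_i+e_j),\quad \xi_{ab}=\xi_a-\xi_b .$$
In all cases,
$$c_{ij}=\phi_{\xi_{12}},\quad c^i_{jk}=\phi_{\xi_{23}},\quad b_{ij}b_{ji}=\wp(\gamma)-\wp(\xi_{12}),\quad b^i_{jk}b^i_{kj}=\wp(\gamma)-\wp(\xi_{23}).$$
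If $I\ne J$, then $c_{ji}=\phi_{\xi_{21}}$ and $c^j_{ik}=\phi_{\xi_{13}}$. If $J\ne J'$, then $c^i_{kj}=\phi_{\xi_{32}}$ and $c_{ik}=\phi_{\xi_{13}}$. Thus (E4) and (E5) are trivial or instances of (3.1), and (E6) is trivial or an instance of (3.2). Equations (E1)–(E3) hold because the $b_{ij}$ do not depend on $u$, and each weight depends only on the variables in the classes of its two indices.

To obtain several clusters, replace $\mu_I$ in the $l$-th cluster by $\mu_I-lN/\delta$ (by $\mu_I-lN$ if $\delta=0$) and let $N\to+\infty$. To obtain the constant kernels, let $\delta u,\delta v\to+\infty$ (let $u,v\to+\infty$ if $\delta=0$). The equations pass to these limits.

For indices in different classes, $c_{ij}c_{ji}-b_{ij}b_{ji}$ equals $\wp(u)-\wp(\gamma)$, or $-\wp(\gamma)\neq0$ for the constant kernels. So (I) holds. Condition (U) follows from the restrictions on $\gamma$ and $\mu_I$.

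Finally, take a normal form and indices $i,j,k$ not all in one block. Every term of (E4) and (E5) vanishes, as does the left side of (E6). The two terms on the right of (E6) vanish or cancel. Equations (E1)–(E3) hold because weights inside a block are invariant under shifts outside it, while weights between blocks depend only on the two blocks. This proves the first half of Theorem 2.1.

## 4. The zero pattern

From now on we fix a solution. The partitions in this section extend those of [ABR]. With a spectral parameter, however, $b_{ij}=0$ no longer implies $b_{ji}=0$.

**Lemma 4.1.** *If $c_{ij}c_{jk}\ne0$, then $c_{ik}\ne0$. The relation "$c_{ij}\ne0$ or $c_{ji}\ne0$" is an equivalence relation.*

*Proof.* Suppose $c_{ij}c_{jk}\ne0$ and $c_{ik}=0$. Then $b_{ik}b_{ki}\ne0$ by (I). The left side of (E6) for $(i,k,j)$ vanishes, which forces $b_{jk}\neq0$. Now (E5) for $(i,j,k)$ has exactly one nonzero term, a contradiction.

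Suppose next that $c_{ij}=c_{ji}=0$, so that $b_{ij}\ne0$, and take any $k$. Equation (E4) for $(i,j,k)$ gives $c_{ik}c_{jk}=0$. Equation (E5) for $(k,i,j)$ gives $c_{ki}c_{kj}=0$. The first part gives $c_{ik}c_{kj}=c_{jk}c_{ki}=0$. So $k$ is not related to both $i$ and $j$. ∎

Call the equivalence classes of this relation the **blocks** of the solution. Write $i\sim j$ if $b_{ij}b_{ji}=0$. By (I), $i\sim j$ implies $c_{ij}c_{ji}\ne0$.

**Lemma 4.2.** *The relation $\sim$ is an equivalence relation. For each of its classes $I$ there is $a_I\in\mathcal M$ such that $c_{ij}\approx a_I$ for all $i,j\in I$ and all $\lambda$.*

*Proof.* Let $i\sim j$. Equation (E6) for $(i,i,i)$, $(i,i,j)$ and $(i,j,j)$ gives
$$c_{ii}\approx c^i_{ii},\qquad c_{ii}\approx c^i_{ij},\qquad c_{ij}\approx c^i_{jj}.$$
These hold at every $\lambda$, so $c_{ii}\approx c_{ij}\approx c_{jj}$. Hence also $c^j_{ii}\approx c^j_{jj}\approx c_{jj}\approx c_{ii}$. If $k\not\sim i$, then (E2) for $(i,i,k)$ gives $c^k_{ii}\approx c_{ii}$. So the $\approx$-class of $c_{ii}$ does not depend on $\lambda$.

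It remains to prove transitivity. Suppose $i\sim j\sim k$ and $i\not\sim k$. Then $c_{ik}\ne0$ by Lemma 4.1, and $c_{ii},c_{ij},c_{kj}$ are all $\approx$ one function $a$. Use (E6) for $(i,k,j)$ at $\lambda+e_i$, and (E6) for $(i,i,k)$ at $\lambda$. Since $D$ is symmetric in $u,v$, they give
$$e^{sw}\,b^i_{ik}(u)b^i_{ki}(v)\,a(w)=D(a,c^i_{ik})=e^{s'w}\,b^i_{ik}(u)b^i_{ki}(v)\,c_{ik}(w)$$
for some constants $s,s'$. Hence $c_{ik}\approx a$ at every $\lambda$. Then $D(a,c^i_{ik})=0$, although the left side is nonzero. ∎

Call the classes of $\sim$ simply **classes**. Each lies in one block. By Lemma 4.1, whether $c_{ij}$ vanishes depends only on the classes of $i$ and $j$. The group $G$ is the direct product of the subgroups $G_I=\langle g_i:i\in I\rangle$. We write $g_I$ for the component of $g$ in $G_I$.

## 5. A first gauge transformation

**Lemma 5.1.** *There are nonzero $f_{PP'}\in\mathcal M$, indexed by ordered pairs of blocks, such that*
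$$b_{ij}=f_{PP'}\,\beta_{ij}\,e^{s_{ij}u}\qquad(i\in P,\ j\in P',\ i\not\sim j),$$
*where $\beta_{ij}$ and $s_{ij}$ are functions of $\lambda$ with these properties:*

1. *$s_{ij}=s_{ji}$.*
2. *$\Delta_ks_{ij}=\Delta_is_{kj}$ if $i,k\not\sim j$ and $(b_{ik},b_{ki})\ne(0,0)$.*
3. *The product $p_{ij}=\beta_{ij}\beta_{ji}$ is invariant under the shifts by $k\not\sim i,j$. It equals $1$ if $P\ne P'$.*

*Proof.* Suppose $c_{ij}\ne0$ and $k\not\sim i,j$. Apply Lemma 3.1(1) to (E2) for $(i,j,k)$ and to (E3) for $(k,i,j)$. This gives $b^i_{jk}\simeq b_{ik}$, $b^i_{kj}\simeq b_{ki}$ and $c^k_{ij}\approx c_{ij}$. Comparing with the case $j=i$, we get
$$b_{ik}\simeq b_{jk}\simeq b^i_{jk},\qquad b_{ki}\simeq b_{kj}\simeq b^i_{kj},\qquad c^k_{ij}\approx c_{ij}.\tag{5.1}$$
If $i,j,k$ lie in three different classes, then (E1) gives $b^i_{jk}\simeq b_{jk}$.

So, for $j\not\sim k$, the $\simeq$-class of $b_{jk}$ does not depend on $\lambda$. By (5.1) it is also unchanged when one index is moved within its block, provided the two indices stay in different classes.

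If $i\not\sim j$ and $c_{ij}\ne0$, then (E6) for $(i,i,j)$ shows that $b_{ij}(u)b_{ji}(v)$ is symmetric in $u,v$. Thus $b_{ij}/b_{ji}$ does not depend on $u$. These facts give the stated form of $b_{ij}$, and also (1) when $P=P'$.

Comparing exponents in (E1) for $(i,k,j)$ or for $(k,i,j)$ gives (2).

Put $\nu_{ij}=(p_{ij},\,s_{ij}-s_{ji})$. For $k\not\sim i,j$, equation (E1) for $(i,j,k)$ and for $(j,i,k)$ gives $p^k_{ij}=p_{ij}$ and $\Delta_ks_{ij}=\Delta_is_{jk}=\Delta_ks_{ji}$. So $\nu^k_{ij}=\nu_{ij}$.

Now let $i,k\in P$ with $c_{ik}\ne0$, and let $j\in P'\ne P$. The left side of (E6) vanishes, and $c^j_{ik}\approx c_{ik}$ by (5.1). Hence $\nu^i_{kj}=\nu_{ij}$. Taking $k=i$ gives $\nu^i_{ij}=\nu_{ij}$, and therefore $\nu_{kj}=\nu_{ij}$. The same argument applies on the side of $P'$. So $\nu_{ij}$ is a constant that depends only on $(P,P')$. Multiplying $f_{P'P}$ by a constant multiple of an exponential, we make it $(1,0)$. ∎

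**Lemma 5.2.** *There is a function $\psi:G\to\mathbb C$, vanishing on each subgroup $G_I$, with $\Delta_i\Delta_j\psi=s_{ij}$ for all $i\not\sim j$.*

*Proof.* Let $H$ be a product of some of the $G_I$. Suppose that functions $\theta_j$ on $G$, indexed by the generators of $H$, satisfy $\Delta_k\theta_j=\Delta_j\theta_k$ for each defining relation of $H$. Their sum around any closed path in a coset of $H$ then vanishes. So we can solve $\Delta_j\psi=\theta_j$, with $\psi$ prescribed at one point of each coset.

We argue by induction on the number of classes, using only Lemma 5.1(1) and (2). For one class take $\psi=0$. Otherwise write $G=G_I\times G'$, and let $\psi'$ solve the problem on $G'$. For $j\notin I$, property (2) allows us to define $\theta_j$ by
$$\Delta_i\theta_j=s_{ij}\quad(i\in I),\qquad \theta_j|_{G'}=\Delta_j\psi'.$$

For a defining relation between $j,k\notin I$, the function $\Delta_k\theta_j-\Delta_j\theta_k$ vanishes on $G'$. By (1) and (2) it is killed by $\Delta_i$ for all $i\in I$, so it is zero. The same argument shows that $\Delta_k\theta_j-s_{kj}=0$ when $j,k\notin I$ and $j\not\sim k$.

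Now solve $\Delta_j\psi=\theta_j$ for $j\notin I$, with $\psi|_{G_I}=0$. Then $\psi|_{G'}=\psi'$, and $\psi$ has the required properties. ∎

Apply the exponential gauge defined by $-\psi$, and work on $G$ from now on. We have
$$b_{ij}=f_{PP'}\,\beta_{ij}\qquad(i\not\sim j).\tag{5.2}$$
Equation (E2) now gives $c^k_{ij}=c_{ij}$ for $k\not\sim i,j$. Thus $c_{ij}(g)$ depends only on the components of $g$ in the classes of $i$ and $j$.

**Blocks with one class.** Suppose the block $P$ is a single class $I$, and let $i,j\in I$. Then $c_{ij}(g)=c_{ij}(g_I)$. If $b_{ij}\ne0$, then (E1) and (5.2) show that $b^k_{ij}/b_{ij}$ is independent of $u$ for $k\notin I$. So $b_{ij}(g)/b_{ij}(g_I)$ is independent of $u$.

On $G_I$ the weights with indices in $I$ are the original ones, because $\psi$ vanishes there. They therefore factor through $\mathbb Z^I$. By Lemmas 4.2 and 3.2, the block is $f_{PP}:=a_I$ times a triangular block, up to factors independent of $u$ in the $b_{ij}$.

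It remains to treat blocks with at least two classes. This needs one functional equation.

## 6. Fay triples

For $f\in\mathcal M$ put $\bar f(u)=-f(-u)$ and $Q(f)=f\bar f$. A **Fay triple** consists of $f_1,f_2,f_3\in\mathcal M$, each with a simple pole of residue $1$ at $0$, such that
$$\sum_{a=1}^3\ \prod_{b\ne a}f_b(z_b-z_a)=0 .$$
This condition is invariant under permutations, and under replacing every $f_a$ by $\bar f_a$. With $u=z_2-z_3$ and $v=z_1-z_2$ it reads
$$\bar f_3(u)f_1(v)=f_2(u)f_1(w)+\bar f_2(v)\bar f_3(w).\tag{6.1}$$

Related equations of addition type are solved in [BB], and the Fay identity for a single function of two variables is solved in [P, Mt]. We need all degenerate cases for three unrelated functions, so we give a proof.

Given $\sigma$, call $e^{tu}\phi_x(u)$ *regular* if $x\in\mathbb C\setminus L$. If $\sigma$ is degenerate, call $e^{tu}/\sigma(u)$ *singular*. A regular function has zeros and a singular one has none. A regular function determines $x$ modulo $L$. Any representative of $x$ may be used, and the choice affects $t$ only in the elliptic case.

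**Lemma 6.1.** *For every Fay triple there is a function $\sigma$ as in §2.3 for which each $f_a$ is regular or singular. It is determined by any one $Q(f_a)$ modulo constants. One of the following holds.*

1. *All three are regular and $x_1+x_2+x_3\in L$. If the representatives have sum $0$, then $t_1+t_2+t_3=0$.*
2. *Exactly two are singular, and $t_1+t_2+t_3=0$.*
3. *All three are singular, and $t_1+t_2+t_3=\pm\delta$.*

*Proof.* Write $f_a=u^{-1}+\kappa_a+O(u)$ and $\kappa=\kappa_1+\kappa_2+\kappa_3$. The constant term of (6.1) at $v=0$, and its image under $u\mapsto-u$, give
$$\bar f_3'=-f_1f_2+(\kappa-\kappa_3)\bar f_3,\qquad f_3'=-\bar f_1\bar f_2-(\kappa-\kappa_3)f_3.\tag{6.2}$$
The same holds with the indices permuted. Put $Q_a=Q(f_a)$, $A=f_1f_2f_3$ and $\bar A=\bar f_1\bar f_2\bar f_3$. By (6.2),
$$Q_a'=-(A+\bar A),\qquad (A-\bar A)'=-2\kappa(A+\bar A)=2\kappa Q_a' .$$
So the $Q_a$ differ by constants, and $A-\bar A$ is an affine function of $Q_1$. Therefore
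$$(Q_1')^2=(A-\bar A)^2+4Q_1Q_2Q_3$$
is a cubic polynomial in $Q_1$ with leading coefficient $4$.

This is the Weierstrass equation, and $Q_1=u^{-2}+\cdots$ is even. Hence $Q_a=\wp-X_a$ with constants $X_a$, for a unique $\sigma$ of §2.3. Write $(\wp')^2=F(\wp)$ and $A-\bar A=\ell(\wp)$, where $\ell$ is affine with slope $2\kappa$. Then
$$F(X)-\ell(X)^2=4(X-X_1)(X-X_2)(X-X_3).\tag{6.3}$$
Put $Y_a=-\ell(X_a)$. By (6.3), the points $(X_a,Y_a)$ are the intersection, with multiplicity, of the cubic $Y^2=F(X)$ with a line of slope $-2\kappa$. Since $\bar A=-(\wp'+\ell(\wp))/2$, equation (6.2) gives
$$\frac{f_a'}{f_a}=\kappa_a+\frac{\wp'-Y_a}{2(\wp-X_a)}.\tag{6.4}$$

We use the classical formula
$$\frac{\wp'(u)-\wp'(x)}{2(\wp(u)-\wp(x))}=\zeta(u+x)-\zeta(u)-\zeta(x).\tag{6.5}$$
A smooth affine point of the cubic has the form $(\wp(x_a),\wp'(x_a))$. For such a point, (6.4) and (6.5) give $f_a=e^{t_au}\phi_{x_a}$ with $t_a=\kappa_a-\zeta(x_a)$.

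The cubic is singular only for degenerate $\sigma$. Then $F(X)=4X^2(X+\delta^2)$, and the singular point is $(0,0)$. For that point, (6.4) gives $f_a=e^{t_au}/\sigma$ with $t_a=\kappa_a$.

If all three points are smooth, the group law gives $\sum x_a\in L$. For representatives with sum $0$, formula (6.5) shows that the slope of the line is $-2\sum\zeta(x_a)$. (For a tangent line this follows by continuity.) Hence $\sum t_a=0$.

If one point is singular, then $\ell(X)=2\kappa X$, and the roots in (6.3) are $0,\ 0,\ \kappa^2-\delta^2$. If $\kappa=\pm\delta$, we are in case (3). Otherwise the third point is smooth, and its parameter $x$ satisfies $\wp'(x)=-2\kappa\wp(x)$. Since $\wp'=-2\zeta\wp$ for degenerate $\sigma$, we get $\kappa=\zeta(x)$. This is case (2). ∎

## 7. Blocks with at least two classes

Fix such a block $P$ and divide its weights, and the functions $a_I$, by $f_{PP}$. All indices and classes in this section lie in $P$. By (5.2), $b_{ij}$ is now independent of $u$ for $i\not\sim j$.

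We first record an observation.

**(∗)** *If $b_{ij}\ne0$ for some $i,j\in I$, then $a_I$ has a pole at $0$ and has no zeros.*

Indeed, take $k\notin I$. Either $c_{jk}\ne0$ or $c_{ki}\ne0$. Accordingly, (E3) for $(i,j,k)$ or (E2) for $(k,i,j)$ gives $b_{ij}\simeq1$. Lemma 3.2 then gives $a_I\simeq1/\sigma_\eta$ for some $\eta$.

### 7.1 The graph of steps

A *step* of class $I$ is a pair $r=(g,i)\in G_I\times I$. Its *successors* are the steps $(gg_i,j)$ with $j\in I$. We write $r^+$ for any successor of $r$, and $r^-$ for any predecessor. Let $\lambda_I(r)$ be the exponent sum of $g$, so that $\lambda_I(r^+)=\lambda_I(r)+1$.

Let $\Gamma_I$ be the graph joining each step of class $I$ to its successors. It is bipartite. It is also connected, because $(g,i)$ and $(g,j)$ have a common predecessor and the $g_i$ generate $G_I$. Let $\Gamma$ be the *join* of the $\Gamma_I$: take their union, and connect any two steps of different classes.

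**Lemma 7.1.** *On the join of at least two of the graphs $\Gamma_I$, let $z$ be an antisymmetric function on oriented edges, with values in an abelian group. If its sum around every triangle is zero, then $z(r,r')=y(r)-y(r')$ for some function $y$.*

*Proof.* Fix one of the graphs $\Gamma_I$, a vertex $r_0$ in it, and a vertex $r_*$ outside it. The edges from $r_0$ to the complement of $\Gamma_I$, and from $r_*$ to $\Gamma_I$, form a spanning tree. After subtracting a function $y(r)-y(r')$, we may assume that $z=0$ on this tree.

Triangles through $r_*$ show that $z=0$ inside $\Gamma_I$. Triangles through $r_0$ show that $z=0$ inside the complement. For $r'$ in the complement, $z(r,r')$ is then constant as $r$ moves in the connected graph $\Gamma_I$. So it equals $z(r_0,r')=0$. ∎

Call an ordered pair of steps $(r,r')$ *admissible* if the classes differ or if $r'$ is a successor of $r$. We attach a function $C$ and a number $p$ to each admissible pair.

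- If $r=(g,i)$ and $r'=(g',j)$ have different classes, put $C(r,r')=c_{ij}(gg')$ and $p(r,r')=p_{ij}(gg')\ne0$.
- If $r=(g,i)$ and $r'=(gg_i,j)$, put $C(r,r')=c_{ij}(g)\approx a_I$ and $p(r,r')=0$.

By §5, these quantities determine all the $c_{ij}$ and all the products $b_{ij}b_{ji}$ in the block.

Call $(r_1,r_2,r_3)$ admissible if $(r_1,r_2)$, $(r_2,r_3)$ and $(r_1,r_3)$ are admissible. Every triangle of $\Gamma$ has an admissible ordering. An admissible triple is the projection to the factors $G_I$ of a path $g,\ gg_i,\ gg_ig_j,\ gg_ig_jg_k$. Writing $C_{ab}=C(r_a,r_b)$ and $p_{ab}=p(r_a,r_b)$, equations (E4)–(E6) for this path become

$$C_{23}(u)C_{13}(v)=C_{21}(u)C_{13}(w)+C_{12}(v)C_{23}(w)\quad\text{if } r_1,r_2\text{ have different classes},\tag{7.1}$$
$$C_{13}(u)C_{12}(v)=C_{23}(u)C_{12}(w)+C_{32}(v)C_{13}(w)\quad\text{if } r_2,r_3\text{ have different classes},\tag{7.2}$$
$$D(C_{12},C_{23})=(p_{23}-p_{12})\,C_{13}(w).\tag{7.3}$$

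**Residual gauge.** Suppose that $b_{ij}=0$ inside every class of $P$, so that the groups $G_I$ are free. Any function $y$ on steps then has the form $y(g,i)=\psi_I(gg_i)-\psi_I(g)$. The exponential gauge with $\psi(g)=\sum_{I\subset P}\psi_I(g_I)$ multiplies $C(r,r')$ by $e^{(y(r')-y(r))u}$. It changes no $b_{ij}$ and no weight of another block.

**A dichotomy.** Suppose that $C_{12},C_{23}\ne0$ and that the larger of their pole orders at $0$ is $m\ge1$. Let $\alpha,\alpha'$ be their coefficients of $u^{-m}$. The coefficient of $v^{-m}$ in (7.3) gives $(\alpha-\alpha')C_{12}(u)C_{23}(u)=0$, so $\alpha=\alpha'$.

Apply this to $(r^-,r,r')$ and $(r,r',r'^+)$, where $r,r'$ have classes $I\ne J$ and $C(r,r')\neq0$. It shows that $a_I$, $C(r,r')$ and $a_J$ are all holomorphic at $0$, or all have the same leading polar term. Any two classes have $C\ne0$ in at least one direction. So either all nonzero $C(r,r')$ have the same leading term $\alpha u^{-m}$ with $m\geq1$, or all are holomorphic at $0$.

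### 7.2 The polar case

Absorb $\alpha$ into $f_{PP}$. Take steps $r,r'$ of different classes with $C(r,r')\ne0$, and consider (7.2) for $(r^-,r,r')$. The left side has a pole along $v=0$, so $C(r',r)\ne0$. Hence all the functions $C$ are nonzero.

The lowest homogeneous part of (7.2) is
$$(uv)^{-m}=(uw)^{-m}+(vw)^{-m}.$$
Setting $u=v$ gives $m=1$. The residue of (7.2) along $w=0$ then gives $C(r',r)=\overline{C(r,r')}$, with the bar as in §6. Use this formula to define $C(r^+,r)$ as well. Comparing (7.1) and (7.2) with (6.1), we see that **$(C_{12},C_{23},C_{31})$ is a Fay triple for every triangle of $\Gamma$.**

**The curve and $\gamma$.** The residue of (7.3) along $w=0$ is $Q(C_{23})-Q(C_{12})=p_{23}-p_{12}$. For steps $r,r'$ of classes $I\ne J$, the triples $(r^-,r,r')$ and $(r,r',r'^+)$ give
$$p(r,r')=Q(C(r,r'))-Q(a_I)=Q(C(r,r'))-Q(a_J).\tag{7.4}$$
So $Q(a_I)$ is independent of $I$, and all the $Q(C)$ differ by constants. Lemma 6.1 therefore gives the same $\sigma$ for all triangles.

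Each $a_I$ is regular. Otherwise the triangle $(r^-,r,r')$ would have a second singular side. On that side (7.4) would give $p=\wp-\wp=0$, which is impossible.

By (∗), it follows that $b_{ij}=0$ inside every class. Since $Q(a_I)$ is independent of $I$, we have $a_I\approx\phi_{\epsilon_I\gamma}$ for one $\gamma\notin L$ and some signs $\epsilon_I$.

**Clusters.** No triangle has exactly one singular side, and the edges of each connected graph $\Gamma_I$ are regular. So the edges between two given classes are all regular or all singular. For the same reason, being joined by regular edges is an equivalence relation on classes. Its equivalence classes are the clusters. There is only one cluster if $\sigma$ is elliptic.

In a cluster with at least two classes, apply Lemmas 6.1(1) and 7.1 to the parameters $x\in\mathbb C/L$ of the edges. They have the form $x(r)-x(r')$. We have $x(r)-x(r^+)\equiv\epsilon_I\gamma$ and $\Gamma_I$ is connected, so we can choose representatives
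$$x(r)=\mu_I-\epsilon_I\gamma\,\lambda_I(r).\tag{7.5}$$
Regularity of all the edges gives $\mu_I-\mu_J\notin L+\mathbb Z\gamma$ for $I\neq J$. In a cluster with one class, define $x(r)$ by (7.5) with $\mu_I=0$.

**Exponents.** Write $C(r,r')=e^{t(r,r')u}\phi_{x(r)-x(r')}$ inside a cluster, and $C(r,r')=e^{t(r,r')u}/\sigma$ between clusters. The function $t$ is antisymmetric. Let $\omega$ be its sum around an oriented triangle. By Lemma 6.1, $\omega=\pm\delta$ if the vertices lie in three different clusters, and $\omega=0$ otherwise.

We claim that the clusters can be ordered so that $\omega$ equals the sum of $\delta\operatorname{sgn}$ around the triangle. Here $\operatorname{sgn}(r,r')$ is $1$, $0$ or $-1$ according as the cluster of $r$ precedes, equals or follows that of $r'$. In the elliptic case we read $\delta\operatorname{sgn}$ as $0$. The claim is trivial unless $\sigma=\sigma_\delta$ with $\delta\neq0$.

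In that case, note that the alternating sum of $\omega$ over the faces of a tetrahedron vanishes. So on a triangle meeting three clusters, $\omega$ is unchanged when one vertex moves along an edge inside its cluster. Hence $\omega$ is an alternating function of three clusters.

Fix a cluster $Z_0$ and put it first. For the other clusters, put $Z<Z'$ if $\omega(Z_0,Z,Z')=\delta$. We have
$$\omega(Z,Z',Z'')=\omega(Z_0,Z,Z')+\omega(Z_0,Z',Z'')+\omega(Z_0,Z'',Z).$$
The left side is never $\pm3\delta$, so $<$ has no 3-cycle and is a linear order. The same formula gives $\omega=\delta$ on increasing triples. This proves the claim.

By Lemma 7.1, $t-\delta\operatorname{sgn}$ has the form $y(r)-y(r')$. The residual gauge removes this term. Since $\phi_{\pm\infty}=e^{\pm\delta u}/\sigma$, the weights $c_{ij}$ are now those of (2.1) with $K=\phi$. Finally, (7.4) gives
$$b_{ij}b_{ji}=\wp(\gamma)-\wp(x_{IJ})\qquad(i\in I,\ j\in J,\ I\ne J).\tag{7.6}$$

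### 7.3 The holomorphic case

By (∗), $b_{ij}=0$ inside every class.

**The weights are exponentials.** Put $\chi(f)=f(u)f(v)/f(w)$. This depends only on the $\approx$-class of $f$.

Take an admissible triple with $C_{12},C_{23}\ne0$, in which $r_2$ has the same class as $r_1$ or as $r_3$. Then $p_{23}\ne p_{12}$, and $C_{13}\ne0$ by Lemma 4.1. Setting $v=0$ in (7.3) gives
$$C_{13}=\rho\,C_{12}C_{23},\qquad\rho\in\mathbb C^*.\tag{7.7}$$
Dividing (7.3) by $C_{12}(w)C_{23}(w)$ then shows that $\chi(C_{12})-\chi(C_{23})$ is constant.

Consequently, if $C(r,r')\ne0$ for steps of classes $I\ne J$, then $\chi(a_I)$, $\chi(C(r,r'))$ and $\chi(a_J)$ differ by constants. Applying $\chi$ to (7.7) for $(r^-,r,r')$ gives
$$\chi(a_I)+\text{const}=\rho\,\chi(a_I)\,\big(\chi(a_I)+\text{const}\big).$$
So $\chi(a_I)$ is a root of a nonzero polynomial over $\mathbb C$, and is constant. Hence $\chi(C)$ is constant for every nonzero $C$. By Lemma 3.1(1), each nonzero $C(r,r')$ is a constant multiple of an exponential $e^{t(r,r')u}$.

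**Removing the exponents.** By Lemma 4.1 we can order the classes so that $C\neq0$ from an earlier class to a later one. Orient the edges of $\Gamma$ from earlier to later classes, and from steps to their successors. Each triangle can be ordered so that all three of its edges point forward.

For such a triangle, $t_{13}=t_{12}+t_{23}$. If $r_2,r_3$ have the same class, this follows from (7.7). Otherwise (7.2) reads
$$1=e^{t_{12}u}\,\frac{C_{23}(u)}{C_{13}(u)}+e^{t_{13}v}\,\frac{C_{32}(v)}{C_{12}(v)} .$$
Both terms on the right must be constant. This gives the claim, and also $t_{32}=-t_{23}$ whenever $C_{32}\ne0$.

Extend $t$ antisymmetrically from the forward edges, and apply Lemma 7.1 and the residual gauge. All the $C(r,r')$ become constants. The constant $C(r,r^+)$ depends only on the class $I$, and we call it $a_I$.

**The constant equations.** What remains is the case treated in [ABR]. It has a short proof in the present notation.

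For steps of different classes put $S(r,r')=C(r,r')+C(r',r)$. If the class of $r_2$ differs from those of $r_1$ and $r_3$, then (7.1) and (7.2) give $C_{13}(S_{23}-S_{12})=0$. Every edge of $\Gamma$ has an admissible orientation with $C\ne0$. So $S(r,r')$ is unchanged when $r$ moves along an edge outside the class of $r'$. Hence $S$ is a constant, and we put $\delta=S/2$.

Both (7.1) and (7.2) now read
$$C_{13}\,(C_{12}+C_{23}-S)=C_{12}C_{23}.\tag{7.8}$$
Put $q(z)=z(z-S)$. Let $r,r'$ have classes $I\ne J$, with $C(r,r')\neq0$. Substituting (7.8) into (7.3) for $(r^-,r,r')$ and for $(r,r',r'^+)$ gives
$$p(r,r')=q(a_I)-q(C(r,r'))=q(a_J)-q(C(r,r')).\tag{7.9}$$
Since $q(C(r,r'))=q(C(r',r))$, this holds for all steps of different classes. In particular $q(a_I)$ is independent of $I$.

Moreover $q(a_I)\neq0$. Otherwise $a_I=S$ for all $I$. Then (7.8) for $(r^-,r,r')$ with $C(r,r')\ne0$ gives $C(r^-,r')=S$. So $p(r^-,r')=0$ by (7.9), a contradiction.

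Put two classes in one cluster if $C\ne0$ in both directions. By Lemma 4.1, the clusters are linearly ordered so that $C=S$ from an earlier cluster to a later one, and $C=0$ in the other direction. These are the values $\delta+\zeta(\pm\infty)$ for $\sigma=\sigma_\delta$. If $S=0$, there is only one cluster.

Inside a cluster, $C\notin\{0,S\}$. So $C=\delta+\zeta(x)$ for a unique nonzero $x\in\mathbb C/L$, and $q(C)=\wp(x)$. Replacing $C$ by $S-C$ replaces $x$ by $-x$, so $x$ extends to an antisymmetric function on edges.

For $S\neq0$ we have $1-S/C=e^{-2\delta x}$, and for $S=0$ we have $1/C=x$. In both cases (7.8) says that $x_{13}=x_{12}+x_{23}$ in $\mathbb C/L$. Also $a_I=\delta+\zeta(\epsilon_I\gamma)$ for one $\gamma\notin L$, because $q(a_I)$ is independent of $I$.

Lemma 7.1 now gives (7.5), and the condition on the $\mu_I$, exactly as before. So the $c_{ij}$ are those of (2.1) with a constant kernel, and (7.9) gives (7.6).

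## 8. Conclusion of the proofs

**Proof of Theorem 2.1.** The first assertion was proved in §3. Starting from any solution, §§5 and 7 produce an exponential gauge and a normal form with the following properties.

- The gauged solution and the normal form have the same $c_{ij}$.
- They have the same products $b_{ij}b_{ji}$, by Lemma 5.1(3), (7.6) and (3.3).
- Their weights $b_{ij}$ differ by nonzero factors independent of $u$.

Both satisfy (E1). Dividing one instance of (E1) by the other shows that these factors form a twist. ∎

**Proof of Corollary 2.2.** There is one block, and it has $n\ge2$ classes, each with one element. So the block is standard, and $G=\mathbb Z^n$. The two alternatives correspond to the constant kernels and to $K=\phi$. ∎

**Proof of Corollary 2.3.** There is one block. A standard block with a constant kernel gives the first alternative. For $K=\phi$, we have $uW(u)\to1$ as $u\to0$, and (3.3) gives $W(-u)W(u)=\wp(\gamma)-\wp(u)$. For a triangular block, (2.2) gives $W(0)=1$ and $W(-u)W(u)=1$. Both gauge transformations preserve these identities. ∎

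**The case without spectral parameter.** If the solution is independent of $u$, then in the proof we can take all $f_{PP'}$ constant and all exponents zero. Triangular blocks reduce to $W=1$, and standard blocks have constant kernels. This recovers the classification of [ABR]. Our blocks, clusters and classes are their sets $\mathbb K_q$, their $\Delta$-classes and their $\mathcal D$-classes. By §3, each constant standard block is the limit of the trigonometric or rational block with the same data, which is therefore a Baxterization of it.
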